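\documentclass[onecolumn,11pt,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\tP}{\widetilde\Phi}
\newcommand{\Id}{\mathrm{Id}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Consensus with Arbitrary Random Stochastic Matrices: Exact Rates for Exponentially Small Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consensus algorithm on a random network of $N$ nodes is described by a product $W_k\cdots W_1$ of independent identically distributed stochastic matrices. For symmetric matrices with positive diagonals, Bajovi\'c, Xavier, Moura and Sinopoli found the exponential rate of the probability that this product is still $\epsilon$ away from consensus. We find the rate $I(\gamma)$ for \emph{every} law of $W_1$ and for thresholds $e^{-\gamma k+o(k)}$. The result holds at $\gamma=0$ and at all but at most $N-1$ values $\gamma>0$. The function $I$ is a minimum of Legendre transforms, one for each chain of irreducible components of the dynamics, and it need not be convex. Its value at zero is given by the spectral radius of an explicit finite matrix. We further prove a full large deviations principle for all symmetric models and all invertible models, and show that such a principle can fail otherwise. As an application, we obtain the exact asymptotics of the $\epsilon$-averaging time.
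\end{abstract}

\hspace{.43cm}\textbf{Keywords:} Consensus, gossip, products of random matrices, large deviations, reducible dynamics, averaging time.

\section{Introduction}

In a consensus algorithm, each of $N$ nodes repeatedly replaces its value by a weighted average of the values it receives. The state evolves as $x_k=W_kx_{k-1}$, where $W_k$ is stochastic, i.e., nonnegative with unit row sums. Randomized protocols~\cite{Boyd} and unreliable links make the $W_k$ random, and we take them independent and identically distributed (i.i.d.). With $J=\frac1N11^\top$, the disagreement left at time $k$ is described by
\[
\tP_k:=(\Id-J)W_k\cdots W_1 .
\]
For doubly stochastic matrices, this is $W_k\cdots W_1-J$.

Bajovi\'c, Xavier, Moura and Sinopoli~\cite{BXMS} consider symmetric $W_k$ whose diagonal entries and nonzero entries are bounded away from zero. Writing $\|\cdot\|$ for the spectral norm, they prove that
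\begin{equation}\label{eq-old}
\lim_{k\to\infty}\frac1k\log\PP\left(\|\tP_k\|\ge\epsilon\right)=\log p_{\max},\qquad \epsilon\in(0,1].
\end{equation}
Here $p_{\max}$ is the largest probability, over all cuts of the network, that no link across the cut is active at a given time. This formula can fail when a diagonal entry vanishes (Example~\ref{ex-swap}). It also concerns only runs that make essentially no progress. A typical run reduces the error exponentially fast, and~\eqref{eq-old} does not tell how likely a run is to miss a target speed $\gamma>0$.

\mypar{Contributions} We assume nothing about the law of $W_1$. For thresholds $\epsilon_k=e^{-\gamma k+o(k)}$ in $(0,1]$, Theorem~\ref{thm-main} gives
\begin{equation}\label{eq-new}
\lim_{k\to\infty}\frac1k\log\PP\left(\|\tP_k\|\ge\epsilon_k\right)=-I(\gamma),\qquad
I(\gamma)=\min_{C}\,\sup_{\theta>0}\left\{-\theta\gamma-\max_{i\in C}\Lambda_i(\theta)\right\}.
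\end{equation}
The $\Lambda_i$ are the moment exponents of the irreducible components of the dynamics, which we call modes. The minimum is over a finite set of chains of modes, defined algebraically. The limit holds at $\gamma=0$ and wherever $I$ is continuous. This excludes at most $N-1$ values of $\gamma$, and such exceptions cannot be avoided. We show that $I(0)=-\log\rho(Q)$, where $\rho(Q)$ is the spectral radius of an explicit finite matrix, and we recover~\eqref{eq-old} as a special case. For $\gamma>0$ the rate depends on the weights, and the $\Lambda_i$ are defined by limits for which we claim no general closed form.

Theorem~\ref{thm-ldp} covers deviations in both directions. The speed $-\frac1k\log\|\tP_k\|$ satisfies a full large deviations principle (LDP) whenever the $W_k$ are symmetric, which includes all models of~\cite{BXMS}, and whenever they are invertible. Some condition is needed here, as the LDP fails for a pair of positive doubly stochastic $5\times5$ matrices. Finally, Theorem~\ref{thm-time} determines the leading constant of the $\epsilon$-averaging time, which~\cite{Boyd} locates within a factor of six for pairwise gossip.

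The idea behind~\eqref{eq-new} is as follows. Put the dynamics in block triangular form. An error can survive for a while in one diagonal block, pass to a second block through an off-diagonal entry, and survive there for the remaining time. This can be exponentially more likely than surviving in either block alone. Chains are the itineraries along which such passages are possible. Time sharing within a chain gives a convex rate, and the choice of the chain gives the minimum. The main difficulty is that the blocks have entries of both signs, so the contribution of one itinerary may be cancelled by others. We show that inserting a few factors at each passage prevents this.

\mypar{Review of the literature} The journal version~\cite{BXMS13} of~\cite{BXMS} needs only symmetry and positive diagonals, and allows subexponentially decaying thresholds; see also~\cite{Baj}. Analogues of~\eqref{eq-old} in terms of unions of the network graphs were given for directed networks~\cite{Directed} and for Markov dependence~\cite{Markov}. These results concern $\gamma=0$. Reference~\cite{Petrovic} treats matrices that are not identically distributed, a direction we do not pursue.

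The closest results for $\gamma>0$ belong to the general theory of random matrix products. Sert~\cite{Sert} proves an LDP for the norm when the matrices are invertible, have an exponential moment, and generate a completely reducible group. Corso~\cite{Corso} allows singular matrices, for countably supported laws and under hypotheses such as irreducibility or positivity. Barrientos and Malicet~\cite{BM} dispense with irreducibility for invertible matrices with a simple top Lyapunov exponent, and obtain exact rates near that exponent. The matrices $(\Id-J)W_k$ can be at once singular, reducible, signed and continuously distributed. Indeed, up to scaling, every bounded matrix law arises from them (Example~\ref{ex-embed}). Our results therefore also remove complete reducibility from the LDP for norms in~\cite{Sert}, for laws of bounded support.

We use several known ideas. Joining long products by short words in the irreducible case appears in the work of Feng~\cite{Feng}, and a related device is used in~\cite{Sert}. For a single irreducible block, our argument is a variant of theirs. Feng and K\"aenm\"aki~\cite{FK} show that the moment exponent of a finite reducible family is the maximum over its diagonal blocks. Nonconvex rates governed by sequences of irreducible classes are known for reducible Markov chains, where no cancellation occurs; see~\cite{Dinwoodie,Daures}. Tracking pairs of disjoint sets of nodes is classical for products of stochastic matrices~\cite{Seneta}, and our proof of the LDP follows the Ruelle--Lanford scheme~\cite{DZ}. To our knowledge, the new ingredients are the treatment of cancellations along a chain (Lemma~\ref{lem-glue}) and the sliding window argument of Subsection~\ref{sub-inv}.

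\mypar{Paper organization} Section~\ref{sec-setup} defines modes, chains and the matrix $Q$. Section~\ref{sec-main} proves~\eqref{eq-new}, and Section~\ref{sec-ldp} treats the LDP. Section~\ref{sec-comp} evaluates the rate for several models, including Markov switching. Section~\ref{sec-app} studies the averaging time, and Section~\ref{sec-concl} concludes.

\section{Problem setup}\label{sec-setup}

\mypar{Model for the random matrices} Let $N\ge2$ and $V=\{1,\dots,N\}$.

\begin{assumption}\label{ass}
The matrices $W_1,W_2,\ldots$ are i.i.d.\ stochastic $N\times N$ matrices.
\end{assumption}

Let $\mathcal W$ be the support of their law. Put $\Pi=\Id-J$ and $A_t=\Pi W_t$. For $s\ge t$, put $\Phi(s,t)=W_s\cdots W_{t+1}$, with $\Phi(t,t)=\Id$, and $\tP(s,t)=\Pi\Phi(s,t)$. Thus $\tP_k=\tP(k,0)$. Since $W_tJ=J$, we have $A_t=\Pi W_t\Pi$, and therefore $\tP(s,t)=A_s\cdots A_{t+1}$. We regard these matrices as operators on the subspace $1^\perp$. A stochastic matrix has Frobenius norm at most $\sqrt N$, so
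\begin{equation}\label{eq-mono}
\|\tP(s,t)\|\le\sqrt N,\qquad \|\tP_{k'}\|\le\sqrt N\,\|\tP_k\|\quad\text{for }k'\ge k .
\end{equation}
We write $f_1,f_2,\ldots$ for the standard basis vectors, and set $\log0=-\infty$.

\begin{example}[Arbitrary bounded matrices]\label{ex-embed}
Let $G_t$ be i.i.d.\ real $(N-1)\times(N-1)$ matrices with $\|G_t\|\le1$. Let the columns of $U$ be an orthonormal basis of $1^\perp$. Then $W_t=J+\frac1{2N}UG_tU^\top$ is doubly stochastic with all entries at least $\frac1{2N}$, and
\[
\|\tP_k\|=(2N)^{-k}\|G_k\cdots G_1\| .
\]
Moreover, $W_t$ is invertible if and only if $G_t$ is.
\end{example}

\mypar{Modes and chains} Let $\cA$ be the real linear span of $\Pi$ and of all finite products of the matrices $\Pi W$, $W\in\mathcal W$. It is an algebra with unit $\Pi$. The Wedderburn structure and principal theorems~\cite[Secs.~3.5 and 11.6]{Pierce} give a direct sum of vector spaces
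\begin{equation}\label{eq-wed}
\cA=\cS_1\oplus\cdots\oplus\cS_m\oplus\cN
\end{equation}
with the following properties.
\begin{enumerate}
\item $\cN$ is a nilpotent two-sided ideal. As $\dim 1^\perp=N-1$, we have $\cN^{N-1}=0$.
\item The $\cS_i$ are subalgebras with $\cS_i\cS_j=0$ for $i\ne j$. They have units $e_i\neq0$, and $\sum_ie_i=\Pi$. In particular, $m\le N-1$.
\item Each $\cS_i$ is simple: for every nonzero $h\in\cS_i$, the products $xhy$ with $x,y\in\cS_i$ span $\cS_i$.
\end{enumerate}
We fix such a decomposition, and denote by $\pi_i:\cA\to\cS_i$ and $\nu:\cA\to\cN$ its linear projections. By the first two properties, $\pi_i(ab)=\pi_i(a)\pi_i(b)$.

We call the indices $1,\dots,m$ \emph{modes}. They correspond to the irreducible diagonal blocks in a block triangular form of the dynamics, equivalent blocks being counted once. For $\theta>0$, the moment exponent of mode $i$ is
\begin{equation}\label{eq-Lambda}
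\Lambda_i(\theta):=\lim_{n\to\infty}\frac1n\log\EE\|\pi_i(\tP_n)\|^\theta=\inf_{n\ge1}\frac1n\log\EE\|\pi_i(\tP_n)\|^\theta\in[-\infty,0].
\end{equation}
The limit exists and equals the infimum by Fekete's subadditive lemma. It is nonpositive by~\eqref{eq-mono}.

\begin{definition}\label{def-chain}
A \emph{chain} is a nonempty sequence $C=(i_1,\dots,i_r)$ of distinct modes such that
\begin{equation}\label{eq-chain}
e_{i_r}\cA\,e_{i_{r-1}}\cdots\cA\,e_{i_1}\ne\{0\}.
\end{equation}
A word $(j_1,\dots,j_q)$ \emph{follows} $C$ if it consists of $q_1$ copies of $i_1$, then $q_2$ copies of $i_2$, and so on, where all $q_u\ge0$. For $\gamma\in\mathbb R$, we set
\[
\Lambda_C=\max_{i\in C}\Lambda_i,\qquad I_C(\gamma)=\sup_{\theta>0}\{-\theta\gamma-\Lambda_C(\theta)\},\qquad I(\gamma)=\min_{C\text{ a chain}}I_C(\gamma).
\]
\end{definition}

Every single mode is a chain. Since $\cA e_i\cA\subseteq\cA$, we also have the following.

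\begin{observation}\label{obs}
If a sequence of modes, distinct or not, satisfies~\eqref{eq-chain}, then so does each of its nonempty subsequences.
\end{observation}

\begin{example}[One leader and two followers]\label{ex-toy}
Let $N=3$ and $a,b,p\in(0,1)$. Node 1 never updates. With probability $p$, node 2 replaces $x_2$ by $ax_2+(1-a)x_1$. Otherwise, node 3 replaces $x_3$ by $bx_3+(1-b)x_j$, where $j=1$ in the \emph{star} network and $j=2$ in the \emph{line} network. In the coordinates $(x_2-x_1,x_3-x_1)$, the algebra $\cA$ consists of the diagonal matrices for the star, and of the lower triangular matrices for the line. Both networks have two modes, with
\[
\Lambda_1(\theta)=\log(pa^\theta+1-p),\qquad\Lambda_2(\theta)=\log(p+(1-p)b^\theta).
\]
The sequence $(1,2)$ is a chain for the line, but not for the star.
\end{example}

\mypar{Pairs of disjoint sets} For $S\subseteq V$ and a stochastic matrix $W$, let
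\[
S\cdot W=\{j\in V:\ W_{ij}>0\text{ for some }i\in S\}
\]
be the set of nodes to which $S$ listens.

\begin{definition}
The matrix $Q$ is indexed by the ordered pairs of disjoint nonempty subsets of $V$, and has entries
\[
Q_{(S,T),(S',T')}=\PP\left(S\cdot W_1=S',\ T\cdot W_1=T'\right).
\]
\end{definition}

\section{Exponential rate for consensus at a prescribed accuracy}\label{sec-main}

\begin{theorem}\label{thm-main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}
\item The function $I:\mathbb R\to[0,\infty]$ is nonincreasing and right-continuous, and has at most $N-1$ points of discontinuity.
\item Let $\epsilon_k\in(0,1]$ satisfy $-\frac1k\log\epsilon_k\to\gamma\in[0,\infty)$. If $\gamma=0$, or if $I$ is continuous at $\gamma$, then
\[
\lim_{k\to\infty}\frac1k\log\PP\left(\|\tP_k\|\ge\epsilon_k\right)=-I(\gamma).
\]
\item $I(0)=-\log\rho(Q)$.
\end{enumerate}
\end{theorem}

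The restriction in part 2 is necessary. If $W_k\equiv W$ is symmetric and $\|W-J\|=e^{-\gamma}\in(0,1)$, then the thresholds $e^{-\gamma k}$ and $2e^{-\gamma k}$ give probabilities $1$ and $0$, respectively.

The core of the proof consists of two bounds, valid for all real $\gamma<\gamma'$:
\begin{align}
\liminf_{k\to\infty}\frac1k\log\PP\left(\|\tP_k\|\ge e^{-\gamma'k}\right)&\ge-I(\gamma),\label{eq-lower}\\
\limsup_{k\to\infty}\frac1k\log\PP\left(\|\tP_k\|\ge e^{-\gamma k}\right)&\le-I(\gamma).\label{eq-upper}
\end{align}
We prove them in Subsections~\ref{sub-lower} and~\ref{sub-upper}, and deduce the theorem in Subsection~\ref{sub-end}.

\subsection{Proof of the lower bound~\eqref{eq-lower}}\label{sub-lower}

We begin with a deterministic fact. Matrices that are large in the successive modes of a chain can be joined into a large product.

\begin{lemma}\label{lem-glue}
There is $c_1\in(0,1]$ with the following property. For every $q\ge1$, every word $(j_1,\dots,j_q)$ that follows a chain, and all $X_1,\dots,X_q\in\cA$, there are $a_0,\dots,a_q\in\cA$ of norm at most $1$ such that
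\[
\|a_qX_qa_{q-1}\cdots a_1X_1a_0\|\ge c_1^q\prod_{l=1}^q\|\pi_{j_l}(X_l)\| .
\]
\end{lemma}

\begin{proof}
There are finitely many chains, so we may fix the chain $(i_1,\dots,i_r)$. By Observation~\ref{obs}, we may assume that each of its modes occurs in the word.

\emph{Step 1: each mode occurs once.} Here $q=r$. Put $\cN^0=\cA$, and for nonnegative integers $p_1,\dots,p_r$ consider the set of products
\[
e_{i_r}\cN^{p_r}\,e_{i_{r-1}}\cN^{p_{r-1}}\cdots e_{i_1}\cN^{p_1}.
\]
This set is nonzero when all $p_u=0$, by~\eqref{eq-chain}. It is zero when $\sum_up_u\ge N-1$. Among the $(p_1,\dots,p_r)$ for which it is nonzero, choose one with the \emph{largest sum}. Then choose $b_u\in\cN^{p_u}$ of norm $1$ such that
\[
z:=e_{i_r}b_r\cdots e_{i_1}b_1\ne0 .
\]
These choices do not depend on the $X_u$.

Write $h_u=\pi_{i_u}(X_u)$. For $x_u,y_u\in\cS_{i_u}$, we have
\[
x_uX_uy_ub_u=x_uh_uy_ub_u+x_u\nu(X_u)y_ub_u .
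\]
The first summand lies in $e_{i_u}\cN^{p_u}$, and the second in $e_{i_u}\cN^{p_u+1}$. Multiply these identities for $u=r,\dots,1$. By the maximality of $\sum_up_u$, every term that contains a second summand vanishes. Hence
\begin{equation}\label{eq-exact}
(x_rX_ry_rb_r)\cdots(x_1X_1y_1b_1)=(x_rh_ry_rb_r)\cdots(x_1h_1y_1b_1).
\end{equation}

Let $F(h_1,\dots,h_r)$ be the maximal norm of the right side of~\eqref{eq-exact}, as $x_u,y_u$ range over the unit ball of $\cS_{i_u}$. The function $F$ is continuous on $\cS_{i_1}\times\cdots\times\cS_{i_r}$ and homogeneous of degree one in each argument. Suppose that all $h_u\ne0$. By simplicity, each $e_{i_u}$ is a linear combination of products $x_uh_uy_u$. So $z$ is a linear combination of right sides of~\eqref{eq-exact}, and $F(h_1,\dots,h_r)>0$. Compactness of the unit spheres now gives $c'>0$ with $F(h_1,\dots,h_r)\ge c'\prod_u\|h_u\|$. The left side of~\eqref{eq-exact} has the required form, with $a_r=x_r$, $a_0=y_1b_1$, and $a_{u-1}=y_ub_ux_{u-1}$ for $2\le u\le r$.

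\emph{Step 2: repeated modes.} If $h,h'\in\cS_i$ are nonzero, then $h'\cS_ih\ne\{0\}$, because $h=e_ih$ lies in the span of $\cS_ih'\cS_ih$. By compactness, there is $c''>0$ such that, for every $i$ and all $h,h'\in\cS_i$, some $a$ in the unit ball of $\cS_i$ satisfies $\|h'ah\|\ge c''\|h'\|\|h\|$. Also, $\pi_i(X'aX)=\pi_i(X')\,a\,\pi_i(X)$ for $a\in\cS_i$.

Inserting $q_u-1$ such elements, we merge the $q_u$ consecutive matrices $X_l$ with $j_l=i_u$ into one product $X'_u$ that satisfies
\[
\|\pi_{i_u}(X'_u)\|\ge(c'')^{q_u-1}\prod_{l:\,j_l=i_u}\|\pi_{i_u}(X_l)\| .
\]
Step 1, applied to $X'_1,\dots,X'_r$, proves the lemma with $c_1=\min\{c',c'',1\}$.
\end{proof}

We next let the random process supply the $a_l$. Fix $L$ such that $\cA$ is spanned by $\Pi$ and the products of at most $L$ matrices $\Pi W$, $W\in\mathcal W$. Given $n,k\ge1$, put $q=\lceil k/n\rceil$. Let $\ell_0,\dots,\ell_q$ be i.i.d.\ uniform on $\{0,\dots,L\}$ and independent of the $W_t$. Starting at time $0$, cut the time axis into consecutive intervals of lengths
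\[
\ell_0,\ n,\ \ell_1,\ n,\ \dots,\ n,\ \ell_q ,
\]
and denote the matrices $\tP(s,t)$ of these intervals by $B_0,X_1,B_1,X_2,\dots,X_q,B_q$.

Conditioning on the $\ell_l$ shows that these matrices are independent. Each $X_l$ has the law of $\tP_n$. The $B_l$ have a common law, which does not depend on $n$ or $k$ and whose support spans $\cA$. The total length of the intervals is at least $k$, so~\eqref{eq-mono} gives
\begin{equation}\label{eq-blocks}
\|\tP_k\|\ge N^{-1/2}\,\|B_qX_qB_{q-1}\cdots X_1B_0\| .
\end{equation}

\begin{lemma}\label{lem-random}
There is $c\in(0,1]$ such that, for all $n,k\geq 1$ and every word $(j_1,\dots,j_q)$ that follows a chain, almost surely
\[
\PP\Big(\|\tP_k\|\ge c^q\prod_{l=1}^q\|\pi_{j_l}(X_l)\|\ \Big|\ X_1,\dots,X_q\Big)\ge c^q .
\]
\end{lemma}

\begin{proof}
Choose a basis $\{v_d\}$ of $\cA$ within the support of $B_0$. By equivalence of norms, there is $\eta>0$ such that $\max_d|\varphi(v_d)|\ge2\eta\|\varphi\|$ for every linear functional $\varphi$ on $\cA$. If $B_0$ is within $\eta$ of a maximizing $v_d$, then $|\varphi(B_0)|\ge\eta\|\varphi\|$. Let $c_0\in(0,1]$ be the minimum of $\eta$ and of the probabilities $\PP(\|B_0-v_d\|<\eta)$. Then
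\begin{equation}\label{eq-anti}
\PP\left(|\varphi(B_0)|\ge c_0\|\varphi\|\right)\ge c_0\qquad\text{for every }\varphi .
\end{equation}

Fix the values of $X_1,\dots,X_q$. Take $a_0,\dots,a_q$ from Lemma~\ref{lem-glue}, and unit vectors $v,w$ for which the scalar $v^\top a_qX_q\cdots X_1a_0w$ equals the norm of the product. In this scalar, replace $a_0$ by $B_0$, then $a_1$ by $B_1$, and so on. Given $B_0,\dots,B_{l-1}$, the scalar is a linear functional $\varphi$ of the matrix in position $l$, and $\|\varphi\|\ge|\varphi(a_l)|$. By~\eqref{eq-anti}, with conditional probability at least $c_0$, the next replacement retains at least a fraction $c_0$ of the absolute value. Hence, with probability at least $c_0^{q+1}$,
\[
\|B_qX_q\cdots X_1B_0\|\ge c_0^{q+1}c_1^q\prod_l\|\pi_{j_l}(X_l)\| .
\]
By~\eqref{eq-blocks}, the claim holds with $c=c_0^2c_1/\sqrt N$.
\end{proof}

We use Cram\'er's theorem in the following form. If $Y_1,Y_2,\ldots$ are i.i.d., bounded above, and possibly equal to $-\infty$, then for every real $y$,
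\begin{equation}\label{eq-cramer}
\lim_{q\to\infty}\frac1q\log\PP(Y_1+\cdots+Y_q\ge qy)=\inf_{\theta>0}\left\{\log\EE e^{\theta Y_1}-\theta y\right\}.
\end{equation}
For real valued variables this is the theorem in~\cite{CP}, where $\theta=0$ may be omitted by dominated convergence. The general case follows by conditioning the $Y_l$ to be finite, which shifts both sides by $\log\PP(Y_1>-\infty)$. If that probability is zero, both sides equal $-\infty$.

\begin{proof}[Proof of~\eqref{eq-lower}]
Fix a chain $C$, and fix $n$ so large that $ce^{-n\gamma}>e^{-n\gamma'}$. Let $\iota_1,\iota_2,\ldots$ be i.i.d.\ uniform on the modes of $C$ and independent of everything else. Put $Y_l=\log\|\pi_{\iota_l}(X_l)\|$ and $P_q=\PP(Y_1+\cdots+Y_q\ge-qn\gamma)$. The infimum formula in~\eqref{eq-Lambda} gives $\EE e^{\theta Y_1}\ge m^{-1}e^{n\Lambda_C(\theta)}$ for all $\theta>0$. Thus, by~\eqref{eq-cramer},
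\[
\lim_{q\to\infty}\frac1q\log P_q\ge-\log m-nI_C(\gamma).
\]

The number $P_q$ is an average over the values of $(\iota_1,\dots,\iota_q)$. Some deterministic word $(j_1,\dots,j_q)$ with letters in $C$ therefore satisfies
\[
\PP\Big(\prod_l\|\pi_{j_l}(X_l)\|\ge e^{-qn\gamma}\Big)\ge P_q .
\]
As the $X_l$ are i.i.d., permuting the letters does not change this probability. We may thus assume that the word follows $C$. Lemma~\ref{lem-random} then gives
\[
\PP\left(\|\tP_k\|\ge(ce^{-n\gamma})^q\right)\ge c^qP_q .
\]
For large $k$, we have $(ce^{-n\gamma})^q\ge e^{-\gamma'k}$. So the left side of~\eqref{eq-lower} is at least $\frac1n\log(c/m)-I_C(\gamma)$. Let $n\to\infty$, and take the best chain.
\end{proof}

\subsection{Proof of the upper bound~\eqref{eq-upper}}\label{sub-upper}

The next lemma writes $\tP_k$ as a sum of polynomially many terms, one for each itinerary.

\begin{lemma}\label{lem-expand}
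Almost surely,
\begin{equation}\label{eq-expand}
\tP_k=\sum\pi_{j_r}\big(\tP(t_r-1,t_{r-1})\big)\,\nu(A_{t_{r-1}})\cdots\nu(A_{t_1})\,\pi_{j_1}\big(\tP(t_1-1,t_0)\big).
\end{equation}
The sum is over $1\le r\le N-1$, over times $0=t_0<t_1<\cdots<t_r=k+1$, and over sequences $(j_1,\dots,j_r)$ whose modes all belong to a common chain. It has at most $M_k:=N(km)^N$ terms.
\end{lemma}

\begin{proof}
The map $\sigma=\sum_i\pi_i$ is multiplicative and fixes $\Pi$. Expand the product of the matrices $A_t=\sigma(A_t)+\nu(A_t)$, and let $t_1<\cdots<t_{r-1}$ be the times at which $\nu$ is chosen. Terms with $r\ge N$ vanish, because $\cN^{N-1}=0$. The factors between the times $t_{u-1}$ and $t_u$ multiply to $\sigma(\tP(t_u-1,t_{u-1}))$, which we split into its $m$ components. Each resulting term lies in $e_{j_r}\cA\cdots\cA e_{j_1}$ if $r\geq2$. By Observation~\ref{obs}, it vanishes unless its modes belong to a common chain.
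\end{proof}

\begin{proof}[Proof of~\eqref{eq-upper}]
Fix a real $\beta<I(\gamma)$. For each chain $C$, choose $\theta=\theta_C>0$ with $\Lambda_C(\theta)<-\theta\gamma-\beta$. By~\eqref{eq-Lambda}, there is a constant $K$ such that
\[
\EE\|\pi_i(\tP_n)\|^\theta\le Ke^{-n(\theta\gamma+\beta)}\qquad\text{for all }n\ge0,\ i\in C .
\]
Let $\Xi$ be a term of~\eqref{eq-expand} whose modes belong to $C$. Its factors $\nu(A_t)$ are uniformly bounded. Its other factors are independent, and the lengths of their time intervals add up to $k-r+1$. Hence $\EE\|\Xi\|^\theta\le K'e^{-k(\theta\gamma+\beta)}$, where $K'$ depends neither on $k$ nor on the term. Markov's inequality gives
\[
\PP\left(\|\Xi\|\ge e^{-\gamma k}/M_k\right)\le K'M_k^{\theta}e^{-\beta k}.
\]
If $\|\tP_k\|\ge e^{-\gamma k}$, then some term has norm at least $e^{-\gamma k}/M_k$. Since $M_k$ is polynomial in $k$ and there are finitely many chains, the left side of~\eqref{eq-upper} is at most $-\beta$. Let $\beta\uparrow I(\gamma)$.
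\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm-main}}\label{sub-end}

\mypar{Regularity of $I$} By its definition, each $I_C$ is nonnegative, convex, nonincreasing and lower semicontinuous. The last two properties imply right-continuity.

The function $\Lambda_i(\theta)$ is nonincreasing, because the norms $\|\pi_i(\tP_n)\|$ are uniformly bounded. The function $\Lambda_i(\theta)/\theta$ is nondecreasing, by Jensen's inequality. Put
\[
g_i=-\lim_{\theta\to\infty}\Lambda_i(\theta)/\theta\in[0,\infty],\qquad g_C=\min_{i\in C}g_i .
\]
If $\gamma<g_C$, then $I_C(\gamma)\ge\sup_\theta\theta(g_C-\gamma)=\infty$. If $\gamma>g_C$, choose $i\in C$ and $\theta_0$ with $\Lambda_i(\theta_0)\ge-\theta_0\gamma$. Then $-\theta\gamma-\Lambda_i(\theta)$ is at most $0$ for $\theta\ge\theta_0$, and at most $\theta_0\gamma$ for $\theta<\theta_0$. So $I_C$ is finite on $(g_C,\infty)$, and by convexity it is continuous there. Hence $I$ is continuous outside $\{g_1,\dots,g_m\}$, which proves part 1.

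\mypar{Points of continuity} For $\eta>0$ and large $k$, we have $e^{-(\gamma+\eta)k}\le\epsilon_k\le e^{-(\gamma-\eta)k}$. By~\eqref{eq-lower} and~\eqref{eq-upper}, all limit points of $\frac1k\log\PP(\|\tP_k\|\ge\epsilon_k)$ lie between $-I(\gamma-2\eta)$ and $-I(\gamma+\eta)$. This proves part 2 at points of continuity. By right-continuity, it also shows that, for every $\gamma\geq 0$,
\begin{equation}\label{eq-up0}
\limsup_{k\to\infty}\frac1k\log\PP\left(\|\tP_k\|\ge\epsilon_k\right)\le-I(\gamma).
\end{equation}

\mypar{The case $\gamma=0$} Write $\rho=\rho(Q)$. As $\epsilon_k\le1$, the following lemma and~\eqref{eq-up0} give both part 2 at $\gamma=0$ and part 3.

\begin{lemma}\label{lem-zero}
$\displaystyle -I(0)\le\log\rho\le\liminf_{k\to\infty}\frac1k\log\PP\left(\|\tP_k\|\ge1\right)$.
\end{lemma}

\begin{proof}
For a stochastic matrix $W$, let $\tau(W)=\frac12\max_{i,j}\sum_l|W_{il}-W_{jl}|\in[0,1]$. This coefficient satisfies $\tau(WW')\le\tau(W)\tau(W')$, see~\cite{Seneta}. It equals $1$ exactly when two rows of $W$ have disjoint supports. Each row of $\Pi W$ is an average of differences of rows of $W$, so $\|\Pi W\|\le2\sqrt N\,\tau(W)$.

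We have $S\cdot(WW')=(S\cdot W)\cdot W'$. Also, if $S$ and $T$ intersect, then so do $S\cdot W$ and $T\cdot W$. It follows that
\[
[Q^k]_{(S,T),(S',T')}=\PP\left(S\cdot\Phi(k,0)=S',\ T\cdot\Phi(k,0)=T'\right).
\]
Thus $u_k:=\PP(\tau(\Phi(k,0))=1)$ is at most the sum of the entries of $Q^k$, and
\begin{equation}\label{eq-uk}
\limsup_{k\to\infty}\tfrac1k\log u_k\le\log\rho .
\end{equation}

To prove the first inequality, note that $\|\pi_i(\tP_k)\|$ is at most a constant times $\tau(\Phi(k,0))$. By Fekete's lemma, $\Lambda_i(\theta)\le\frac1n\log\EE\,\tau(\Phi(n,0))^\theta$ for all $i$, $n$ and $\theta$. The expectation tends to $u_n$ as $\theta\to\infty$. Hence $-I(0)\le\frac1n\log u_n$ for every $n$, and we apply~\eqref{eq-uk}.

To prove the second inequality, we may assume $\rho>0$. By the Perron--Frobenius theorem, applied to the irreducible classes of $Q$, every eigenvalue of modulus $\rho$ is $\rho$ times a root of unity. So there is $d\ge1$ such that $\rho^{-dk}\operatorname{tr}Q^{dk}$ tends to a positive integer. As $Q$ has fewer than $3^N$ rows, for each large $k$ there is a pair $(S,T)$ for which the event
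\[
E=\{S\cdot\Phi(dk,0)=S,\ T\cdot\Phi(dk,0)=T\}
\]
has probability at least $\frac123^{-N}\rho^{dk}$.

On $E$, we have $\tau(\Phi(dk,0))=1$. Moreover, $\Phi(dk,0)$ has one stationary distribution supported in $S$ and another supported in $T$. Their difference $v$ is nonzero and orthogonal to $1$, so $v^\top\tP_{dk}=v^\top$ and $\|\tP_{dk}\|\ge1$. Split the product into $d$ independent blocks of length $k$. By submultiplicativity, on $E$ every block has $\tau=1$, and at least one block has $\|\tP(jk,(j-1)k)\|\ge1$. Therefore
\[
\tfrac123^{-N}\rho^{dk}\le\PP(E)\le d\,u_k^{d-1}\,\PP\left(\|\tP_k\|\ge1\right).
\]
Together with~\eqref{eq-uk}, this proves the lemma and Theorem~\ref{thm-main}.
\end{proof}

\section{Large deviations principle for the speed of consensus}\label{sec-ldp}

Let $Z_k=-\frac1k\log\|\tP_k\|$. We view $Z_k$ in the compact space $[-\infty,\infty]$, since consensus may be reached in finite time. For a Borel set $O$, let $\underline\psi(O)$ and $\overline\psi(O)$ be the lower and upper limits of $\frac1k\log\PP(Z_k\in O)$. The sequence $Z_k$ satisfies the LDP if there is a lower semicontinuous $R:[-\infty,\infty]\to[0,\infty]$ such that $\underline\psi(O)\ge-\inf_OR$ for open $O$, and $\overline\psi(O)\le-\inf_OR$ for closed $O$.

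\begin{theorem}\label{thm-ldp}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item If $W_1$ is almost surely symmetric, or almost surely invertible, then $Z_k$ satisfies the LDP.
\item There is a law carried by two positive doubly stochastic $5\times5$ matrices for which $Z_k$ does not satisfy the LDP.
\end{enumerate}
\end{theorem}

No moment condition on the inverses is required. By Example~\ref{ex-embed}, part 1 yields the LDP for $\frac1k\log\|G_k\cdots G_1\|$ for every law on $\mathrm{GL}_d(\mathbb R)$ under which $\|G_1\|$ is bounded.

We use the following criterion, which is~\cite[Thm.~4.1.11]{DZ} on a compact space. The LDP holds if, for every point $\gamma$ and every open neighborhood $O$ of $\gamma$, there is an open neighborhood $O'$ of $\gamma$ with $\underline\psi(O)\ge\overline\psi(O')$.

At $\gamma=-\infty$, the criterion holds because $\overline\psi([-\infty,-1))=-\infty$, by~\eqref{eq-mono}. For $\gamma=\infty$, fix $y>0$ and $n$. If the first $\lfloor k/n\rfloor$ blocks of length $n$ all have norm below $e^{-n(y+1)}$, then~\eqref{eq-mono} gives $Z_k>y$ for large $k$. Thus $\underline\psi((y,\infty])\ge\frac1n\log\PP(Z_n>y+1)$ for every $n$, and so $\underline\psi((y,\infty])\ge\overline\psi((y+1,\infty])$.

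For real $\gamma$, put $O_\delta=(\gamma-\delta,\gamma+\delta)$. To prove part 1, it remains to show that
\begin{equation}\label{eq-RL}
\underline\psi(O_{3\delta})\ge\overline\psi(O_\delta)\qquad\text{for every }\delta>0 .
\end{equation}

\subsection{Proof of~\eqref{eq-RL} for symmetric matrices}

Here $\cA$ is closed under transposition. If $a\in\cN$, then $a^\top a\in\cN$ is symmetric and nilpotent, so $a=0$. Thus $\cN=0$, and every $a\in\cA$ satisfies $\max_i\|\pi_i(a)\|\ge\|a\|/m$.

Fix $n$, and let $p_n=\PP(Z_n\in O_\delta)$. There is a mode $i$ such that, with probability at least $p_n/m$,
\[
\|\tP_n\|\le e^{-n(\gamma-\delta)}\qquad\text{and}\qquad\|\pi_i(\tP_n)\|\ge e^{-n(\gamma+\delta)}/m .
\]
Apply Lemma~\ref{lem-random} to the word $(i,\dots,i)$. With probability at least $(cp_n/m)^q$, all of $X_1,\dots,X_q$ satisfy these two inequalities and
\[
\|\tP_k\|\ge\left(ce^{-n(\gamma+\delta)}/m\right)^q .
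\]
The first $q'=\lfloor k/(n+L)\rfloor$ of the blocks $X_l$ end by time $k$. So on the same event, by~\eqref{eq-mono},
\[
\|\tP_k\|\le\sqrt N\left(\sqrt Ne^{-n(\gamma-\delta)}\right)^{q'} .
\]
As $k\to\infty$, these two bounds read
\[
\frac{n(\gamma-\delta)-\log\sqrt N}{n+L}-o(1)\le Z_k\le\gamma+\delta+\frac{\log(m/c)}n+o(1).
\]
For every sufficiently large $n$, they imply $Z_k\in O_{3\delta}$ for all large $k$. Hence $\underline\psi(O_{3\delta})\ge\frac1n\log(cp_n/m)$. The upper limit in $n$ gives~\eqref{eq-RL}.\qed

\subsection{Proof of~\eqref{eq-RL} for invertible matrices}\label{sub-inv}

We place a fast stretch of the process before a slow one, and slide a window of length $k$ from the first to the second.

The inverse of $A_t$ on $1^\perp$ is $A_t^{-1}:=\Pi W_t^{-1}$. Fix $n$, and let $p_n=\PP(Z_n\ge\gamma-\delta)$. Choose $K\ge1$ such that
\[
\PP\left(Z_n\ge\gamma-\delta,\ \|A_t^{-1}\|\le K\text{ for }1\le t\le n\right)\ge p_n/2 .
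\]
Put $q=\lceil k/n\rceil$ and $y_t=-\log\|\tP(t+k,t)\|$. Let $E$ be the event that each of the first $q$ consecutive blocks of length $n$ has the displayed property, and that $y_{qn}\le k(\gamma+2\delta)$. By independence,
\[
\PP(E)\ge(p_n/2)^q\,\PP(Z_k\le\gamma+2\delta).
\]

Suppose that $E$ occurs and $k$ is large. Then $\|\tP_k\|\le K^n\|\tP_{qn}\|\le K^ne^{-qn(\gamma-\delta)}$, so $y_0\ge k(\gamma-2\delta)$. For $0\le t<qn$, the identity
\[
\tP(t+k+1,t+1)=A_{t+k+1}\,\tP(t+k,t)\,A_{t+1}^{-1}
\]
gives $y_{t+1}\ge y_t-\log(K\sqrt N)\geq y_t-4\delta k$. The first $t\in\{0,\dots,qn\}$ with $y_t\le k(\gamma+2\delta)$ therefore satisfies $y_t\ge k(\gamma-2\delta)$ as well. Each $y_t/k$ has the law of $Z_k$, so
\[
\PP(E)\le(qn+1)\,\PP(Z_k\in O_{3\delta}).
\]

By~\eqref{eq-lower} and~\eqref{eq-upper}, $\underline\psi([-\infty,\gamma+2\delta])\ge-I(\gamma+\delta)\ge\overline\psi([-\infty,\gamma+\delta])$. Let $k\to\infty$ in the two bounds on $\PP(E)$, and then take the upper limit in $n$. This yields
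\[
\underline\psi(O_{3\delta})\ge\overline\psi([\gamma-\delta,\infty])+\overline\psi([-\infty,\gamma+\delta]).
\]
The two half-lines cover the whole space, so one of the terms on the right is zero. Both half-lines contain $O_\delta$, so the other term is at least $\overline\psi(O_\delta)$. This proves~\eqref{eq-RL}.\qed

\subsection{A model without the LDP}

Let $n_1=2$, $n_{j+1}=2^{n_j}$ and $\alpha=\sum_j1/n_j$. On $\mathbb R^4$, let $\Theta$ fix $f_1$ and $f_4$, and rotate the plane of $f_2,f_3$ by the angle $\pi\alpha$. Let $H=f_2f_1^\top+f_4f_3^\top$. In Example~\ref{ex-embed}, take $N=5$ and let $G_t$ be uniform on $\{\Theta,H\}$. Then $Z_k=\log10-\frac1k\log\|G_k\cdots G_1\|$.

We have $H\Theta^nH=\sin(\pi n\alpha)f_4f_1^\top$. So a product of length $k$ has norm $1$ if it contains at most one factor $H$. It has norm $|\sin(\pi n\alpha)|$ for some $0\le n\le k-2$ if it contains two, and it vanishes if it contains more.

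The $j$th partial sum of $\alpha$ is an odd integer divided by $n_j$, and the remainder lies between $1/n_{j+1}$ and $2/n_{j+1}$. Hence, for large $j$,
\[
|\sin(\pi n_j\alpha)|=2^{-n_j+o(n_j)},\qquad|\sin(\pi n\alpha)|\ge1/n_j\quad\text{for }1\le n<n_j .
\]
For $k=n_j$, every product has norm $0$ or norm in $[1/k,1]$. Thus $\underline\psi((\log15,\log25))=-\infty$, and an LDP would force $R=\infty$ on this interval. For $k=n_j+2$, the word $H\Theta^{n_j}H$ has probability $2^{-k}$ and gives $Z_k=\log20+o(1)$. Thus $\overline\psi([\log18,\log22])\ge-\log2$, which contradicts the LDP upper bound. This proves part 2 of Theorem~\ref{thm-ldp}.\qed

\section{Computation of the rate: Gossip, link failure and Markov models}\label{sec-comp}

\subsection{The rate at $\gamma=0$}

\begin{corollary}
If the diagonal of $W_1$ is almost surely positive, then
\[
\rho(Q)=\max_{(S,T)}\PP(S\cdot W_1=S,\ T\cdot W_1=T),
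\]
where $S,T$ are disjoint and nonempty. If $W_1$ is also symmetric, then $\rho(Q)=p_{\max}$.
\end{corollary}

\begin{proof}
We have $S\subseteq S\cdot W_1$, so $Q$ is triangular when the pairs are ordered by $|S|+|T|$. In the symmetric case, $S\cdot W_1=S$ means that no link between $S$ and $V\setminus S$ is active. This event is the same for $S$ and $V\setminus S$, so $T=V\setminus S$ is optimal.
\end{proof}

Theorem~\ref{thm-main} thus contains the rate formulas of~\cite{BXMS,BXMS13}. Without positive diagonals, the cut that keeps the nodes apart can move over time.

\begin{example}[Averaging and swapping]\label{ex-swap}
Let $N=3$. With probability $\frac12$, nodes 1 and 2 average their values. Otherwise, nodes 2 and 3 swap their values. Both matrices are symmetric, and $p_{\max}=\frac12$. On the pairs $(\{3\},\{1,2\})$ and $(\{2\},\{1,3\})$, and on their mirror images, $Q$ has the block $\frac12\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$. Every other class of pairs is left at the first averaging step, and so has spectral radius at most $\frac12$. Hence $\rho(Q)=(1+\sqrt5)/4>p_{\max}$.
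\end{example}

\subsection{Gossip and link failure models}

Let $\Lambda(\theta)=\lim_k\frac1k\log\EE\|\tP_k\|^\theta$. Lemma~\ref{lem-expand} and the boundedness of the $\pi_i$ show that $\Lambda=\max_i\Lambda_i$.

\begin{lemma}\label{lem-gossip}
Let $(V,\mathcal E)$ be a connected graph. Suppose that, for each $\{i,j\}\in\mathcal E$, the set $\mathcal W$ contains a matrix $\Id-w(f_i-f_j)(f_i-f_j)^\top$ with $w>0$. Then
\[
I(\gamma)=\sup_{\theta>0}\{-\theta\gamma-\Lambda(\theta)\}.
\]
\end{lemma}

\begin{proof}
For each link vector $u=f_i-f_j$, we have $uu^\top\in\cA$. If two links share a node, their vectors are not orthogonal. Multiplying along a path of links gives $u'u^\top\in\cA$ for any two link vectors $u,u'$. The link vectors span $1^\perp$, so $\cA$ is the algebra of all operators on $1^\perp$, which is simple. Hence $m=1$ and $\pi_1$ is the identity map.
\end{proof}

The lemma covers gossip on a connected graph, and independent link failures with symmetric weights and link probabilities in $(0,1)$. Below, $D(u\|p)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}$.

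\begin{example}[Gossip on three nodes]\label{ex-three}
Consider uniform gossip with weight $\frac12$ on the path ($d=2$ links) or on the triangle ($d=3$ links). The $A_t$ are orthogonal projections onto $d$ lines in the plane $1^\perp$, at mutual angles of $60^\circ$. Each change of link halves the norm of the product. The number of changes up to time $k$ is binomial with parameters $k-1$ and $1-1/d$. Hence
\[
I(\gamma)=D\left(\frac\gamma{\log2}\,\Big\|\,1-\frac1d\right)\qquad\text{for }0\le\gamma\le\left(1-\frac1d\right)\log2,
\]
and $I(\gamma)=0$ for larger $\gamma$.
\end{example}

In general, the moment exponents do not determine the rate, and chains are needed.

\begin{example}[Example~\ref{ex-toy} continued]
Take $p=\frac13$, $a=e^{-10}$ and $b=e^{-1}$. The star and the line have the same $\Lambda_1$, $\Lambda_2$ and $\Lambda$. Both have $I(0)=\log\frac32$ and $I(\frac23)=0$. For the line, $I=I_{(1,2)}$ is convex, so $I(0.2)\le0.7\log\frac32<0.29$. For the star,
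\[
I(0.2)=\min\left\{D(0.02\|\tfrac13),\,D(0.2\|\tfrac23)\right\}>0.32 .
\]
The two rates differ, and the rate of the star is not convex.
\end{example}

\subsection{Markov switching}

Because Theorem~\ref{thm-main} allows singular matrices, it also covers dependence over time. Let $\xi_0,\xi_1,\ldots$ be a Markov chain on $\{1,\dots,M\}$ with transition matrix $P$, whose initial law charges every state. Given the chain, let the $W_t$ be independent stochastic matrices with laws $\mu_{\xi_t}$.

Define a random $MN\times MN$ stochastic matrix $\widehat W$ as follows. Draw $a$ uniformly, then $b$ with probability $P_{ab}$, and then $W$ from $\mu_b$. Let block $(b,a)$ of $\widehat W$ be $W$, let the other blocks in block column $a$ be $JW$, and let all remaining blocks be zero. Let $\widehat I$ be the function of Definition~\ref{def-chain} for i.i.d.\ copies of $\widehat W$.

\begin{corollary}
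For the Markov model, part 2 of Theorem~\ref{thm-main} holds with $I=\widehat I-\log M$.
\end{corollary}

\begin{proof}
Let $\widehat\Pi$ be the analogue of $\Pi$ in dimension $MN$. Block $(b,a)$ of $\widehat\Pi\widehat W$ is $\Pi W$, and all its other blocks are zero. A product of $k$ such matrices thus vanishes unless $a_{t+1}=b_t$ for all $t<k$. Summing over the paths that satisfy this condition gives, for $\epsilon>0$,
\[
\PP\left(\|\widehat\Pi\widehat W_k\cdots\widehat W_1\|\ge\epsilon\right)=M^{-k}\sum_{a=1}^M\PP\left(\|\tP_k\|\ge\epsilon\ \big|\ \xi_0=a\right).
\]
The sum is within a constant factor of $\PP(\|\tP_k\|\ge\epsilon)$. Apply Theorem~\ref{thm-main} to the left side.
\end{proof}

\section{Application: Exact asymptotics of the averaging time}\label{sec-app}

The $\epsilon$-averaging time of Boyd, Ghosh, Prabhakar and Shah~\cite{Boyd} is
\[
T_{\rm ave}(\epsilon)=\sup_{\|x\|=1}\inf\left\{k\ge0:\ \PP\left(\|\tP_kx\|\ge\epsilon\right)\le\epsilon\right\}.
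\]
For pairwise gossip,~\cite[Thm.~3]{Boyd} places it between $0.5$ and $3$ times $\log(1/\epsilon)/\log(1/\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue of $\EE W_1$. The accuracy and the failure probability shrink together here, so the leading constant depends on $I(\gamma)$ for $\gamma>0$.

\begin{theorem}\label{thm-time}
Under Assumption~\ref{ass},
\[
\lim_{\epsilon\downarrow0}\frac{T_{\rm ave}(\epsilon)}{\log(1/\epsilon)}=\frac1{\gamma^\star},\qquad\text{where}\quad\gamma^\star=\min_{C\text{ a chain}}\ \sup_{\theta>0}\frac{-\Lambda_C(\theta)}{1+\theta}\in[0,\infty].
\]
\end{theorem}

\begin{proof}
By Definition~\ref{def-chain}, $I(\gamma)>\gamma$ if and only if $\gamma<\gamma^\star$.

Let $0<\gamma<\gamma^\star$ and $k=\lceil\gamma^{-1}\log(1/\epsilon)\rceil$, so that $e^{-\gamma k}\le\epsilon$. For small $\epsilon$, the bound~\eqref{eq-upper} gives
\[
\PP(\|\tP_k\|\ge\epsilon)\le\PP(\|\tP_k\|\ge e^{-\gamma k})\le e^{-\gamma k}\le\epsilon .
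\]
Hence $T_{\rm ave}(\epsilon)\le k$.

Now let $\gamma^\star<\gamma'<\gamma<\infty$ and $k=\lfloor\gamma^{-1}\log(1/\epsilon)\rfloor$. For small $\epsilon$, we have $e^{-\gamma'k}>N\epsilon$. As $I(\gamma^\star)\le\gamma^\star<\gamma'$, the bound~\eqref{eq-lower} gives
\[
\PP(\|\tP_k\|\ge N\epsilon)\ge\PP(\|\tP_k\|\ge e^{-\gamma'k})\ge e^{-\gamma'k}>N\epsilon .
\]
A matrix of norm at least $N\epsilon$ has a column of norm at least $\sqrt N\epsilon$. So some $j$ satisfies $\PP(\|\tP_kf_j\|\ge\sqrt N\epsilon)>\epsilon$. By~\eqref{eq-mono}, $\|\tP_kf_j\|\le\sqrt N\|\tP_tf_j\|$ for every $t\le k$. Thus $\PP(\|\tP_tf_j\|\ge\epsilon)>\epsilon$ for all such $t$, and $T_{\rm ave}(\epsilon)>k$. Letting $\gamma\to\gamma^\star$ in the two estimates proves the theorem.
\end{proof}

For the triangle of Example~\ref{ex-three}, $\lambda_2=\frac12$, and $D(\frac13\|\frac23)=\frac13\log2$ gives $\gamma^\star=\frac13\log2$. The constant $3$ of~\cite{Boyd} is therefore attained. For the path, $\lambda_2=\frac34$ and $\gamma^\star\approx0.157$, so the exact constant is about $1.83$.

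\section{Conclusion}\label{sec-concl}

For an arbitrary i.i.d.\ sequence of stochastic matrices, we determined how unlikely it is that consensus proceeds more slowly than a prescribed exponential speed. At speed zero, the rate is given by the spectral radius of a finite matrix, and it reduces to the cut formula of~\cite{BXMS} for symmetric matrices with positive diagonals. At positive speeds, it is set by the most favorable chain of modes through which an error can travel. A full LDP holds for symmetric and for invertible models, but not in general. The rate also determines the leading term of the $\epsilon$-averaging time.

\end{document}
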